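# The nonphysical cut of the QCD polarization operator: optimal removal under unitarity, and hadronic τ decay

Claude

*Autonomous unpublished manuscript*

The polarization operator $\Pi_0$ calculated with the renormalization group has a nonphysical cut $[-\Lambda_3^2,0]$. We determine how close to $\Pi_0$ a function with correct analytic properties and a positive spectral function can be. For any number of loops and any $\Lambda_3$ there is a critical length $\ell_*$, $0<\ell_*<\infty$. A difference $O(e^{-\ell Q})$ is attainable for every $\ell<\ell_*$ and for no $\ell>\ell_*$. If the spectral function must be perturbative above $s_0$, the largest number of spurious power corrections that can be cancelled is asymptotically $\ell_*\sqrt{s_0}/2$. For the one-loop coupling the optimum is found in closed form, with $\ell_*=4e^{-\gamma_E}/\Lambda_3$. For the three-loop polarization operator $5.5\le\ell_*\Lambda_3\le7$. At the conventional value $\Lambda_3=618$ MeV the cut can be removed without creating power corrections and without changing $R_\tau$ or any other cubic moment. The second solution of the $R_\tau$ equation, $\Lambda_3=1666$ MeV, assigns a negative value to a positive moment.

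## 1. INTRODUCTION

The aim of this work is to find the smallest change at large $Q^2$ that makes a renormalization group calculation compatible with causality and unitarity.

The starting point is Geshkenbein's paper [1]. It found that in three loops the measured $R_{\tau,V+A}$ is reproduced at two values, $\Lambda_3^{conv}=618\pm29$ MeV and $\Lambda_3^{new}=1666\pm7$ MeV. Correct analytic properties were restored there by dropping the nonphysical cut. This agrees with the data only at $\Lambda_3=1565\pm193$ MeV, and so the large value was preferred.

Dropping the cut, which is also done in analytic perturbation theory [2–4], changes the function by a term $\Lambda_3^2/Q^2$. Later work reduced this change.

* Ayala, Contreras and Cvetič [5] reached $(\Lambda^2/Q^2)^5$ for the coupling, with a positive spectral function. Couplings of this accuracy are in current use [6]. It was reported in [5] that attempts at still higher powers give negative weights, and this was attributed to numerical instability.
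* Cvetič and Valenzuela [7] obtained an exponentially small difference. They did not impose positivity, and the spectral function of their main model changes sign.
* Migdal [9] obtained exponential accuracy with positive residues for a conformal correlator, and included the running of the coupling as a perturbation.
* One can also modify the $\beta$ function so that no cut appears [8]. This replaces the function to be approximated, and we do not consider it.

As far as I know, none of these works determines the accuracy that positivity allows. We solve this problem for any number of loops, with a construction and a matching impossibility statement.

The method follows Krein's continuation problem for positive definite functions [10] and the theory of moments [11]. A similar relation between exponential accuracy and a length is known in inverse spectral theory [12]. Positivity constraints on spectral integrals have been used for other purposes, for example in [13].

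The paper is arranged as follows. Section 2 states the problem. In Section 3 it is reduced to sum rules and the critical length is obtained. Section 4 counts the power corrections that can be cancelled. Section 5 gives the exact solution for the one-loop coupling. In Sections 6 and 7 we bound the three-loop discontinuity and then $\ell_*$. Section 8 returns to τ decay. All the numbers that we derive follow from closed formulae and short series.

## 2. INITIAL FORMULAE

Put $s=q^2=-Q^2$ with ${\rm Re}\,Q\ge0$, and let $a=\alpha_s/\pi$, $L=\ln(Q^2/\Lambda^2)$. As in [1], $\Lambda\equiv\Lambda_3$ is the point where $a=\infty$. The equations

$$\frac{da}{dL}=-\beta_0a^2(1+b_1a+b_2a^2+\dots),\qquad -\frac{d\Pi_0}{dL}=1+d,\qquad d=a(1+d_1a+d_2a^2+\dots)\tag{1}$$

are truncated and then solved exactly. For three flavours in the $\overline{MS}$ scheme [14], $\beta_0=9/4$ and

$$b_1=\tfrac{16}{9},\quad b_2=4.471,\quad b_3=20.99,\quad b_4=56.59,\qquad d_1=1.640,\quad d_2=6.371,\quad d_3=49.08 .$$

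"Three loops" means that the series end at $b_2,d_2$, as in [1]. "Five loops" means that they end at $b_4,d_3$. The spectral function is

$$\rho_0(s)=\frac1\pi{\rm Im}\,\Pi_0(s+i0)=1+r(s),\qquad r(s)=\frac1{2\pi}\int_{-\pi}^{\pi}d(Q^2=se^{i\phi})\,d\phi .\tag{2}$$

Sections 3 and 4 use only the following property.

**(H)** For some $s_1>0$, the function $\Pi_0$ is analytic in $|s|\ge s_1$ cut along $[s_1,\infty)$ and continuous up to the edges of the cut. It is real for negative $s$ and is $O(\ln|s|)$. Moreover $\sqrt s\,\rho_0(s)\ge c_0>0$ for $s\ge s_1$.

This holds in every order and scheme. Indeed, $u=1/a$ obeys $du/dL=\beta_0+O(1/u)$. Hence $a$ is analytic and small on large circles, and $\rho_0\to1$.

The same equation gives ${\rm Im}\,a(s+i0)\simeq\pi/(\beta_0\ln^2s)$. So (H) also holds with the coupling itself in the role of $\Pi_0$. Adding finitely many condensate terms preserves (H).

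Fix a threshold $m^2\ge0$ and take $s_1>m^2$. Causality and unitarity require the representation

$$\Pi(s)=C+\int_{m^2}^\infty\Big(\frac1{s'-s}-\frac{s'}{1+s'^2}\Big)d\mu(s'),\qquad \mu\ge0,\quad\int\frac{d\mu}{1+s'^2}<\infty ,\tag{3}$$

with real $C$ and $s'$ in GeV². We call such a function a *completion* of $\Pi_0$. It has *range* $\ell$ if

$$\Pi-\Pi_0=O(e^{-\ell'Q})\quad\text{as }Q\to+\infty,\quad\text{for every }\ell'<\ell .\tag{4}$$

For a weight $f$ write $\mu[f]=\int f\,d\mu$. The perturbative counterpart of this integral is

$$T[f]=-\frac1{2\pi i}\oint_{|s|=s_1}f\,\Pi_0\,ds+\int_{s_1}^\infty f\rho_0\,ds .\tag{5}$$

The circle is taken counterclockwise and encloses all nonphysical singularities. For entire $f$ the result does not depend on $s_1$.

Let ${\cal E}_\ell$ be the class of weights

$$f(s)=F(\sqrt s),\qquad F(k)=\int\varphi(y)e^{iky}dy ,\tag{6}$$

where $\varphi$ is real, even, smooth and compactly supported in $(-\ell,\ell)$. We always write $F(k)=f(k^2)$. By the Paley–Wiener theorem, these $F$ are the real even entire functions that obey

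$$|F(k)|\le C_n(1+|k|)^{-n}e^{\ell'|{\rm Im}\,k|}\quad\text{for all }n\text{ and some }\ell'<\ell .\tag{7}$$

For $f\in{\cal E}_\ell$ and $Q_1>\sqrt{s_1}$ we have

$$\mu[f]-T[f]=\frac1{\pi i}\int_{{\rm Re}\,Q=Q_1}F(iQ)\,(\Pi-\Pi_0)\,Q\,dQ .\tag{8}$$

The part with $\Pi_0$ is a deformation of the contour in (5). For the part with $\Pi$, insert (3). The integrals may be interchanged, since the integral of the modulus in (3) is $O(|Q|^4)$ for ${\rm Re}\,Q\ge Q_1$. The integrand is then odd in $Q$, so its integral is half the integral around the strip $|{\rm Re}\,Q|<Q_1$. The poles $Q=\pm i\sqrt{s'}$ give $f(s')$, and the constants give zero.

## 3. SUM RULES AND THE CRITICAL LENGTH

**Lemma 1.** A measure $\mu$ as in (3) gives a completion of range $\ell$, for a suitable $C$, if and only if

$$\mu[f]=T[f]\quad\text{for all }f\in{\cal E}_\ell .\tag{9}$$

If (9) holds for all $\ell$, then $\Pi=\Pi_0$.

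*Proof.* The difference $\Delta=\Pi-\Pi_0$ is analytic and $O(|Q|^4)$ for ${\rm Re}\,Q\ge Q_1$.

Assume (4). Take $f$ obeying (7) and choose $\ell''$ with $\ell'<\ell''<\ell$. The function $Q^{-4}e^{\ell''Q}\Delta$ is of exponential type. It is bounded on the line ${\rm Re}\,Q=Q_1$ and on the real axis. By the Phragmén–Lindelöf theorem it is bounded in both quadrants. Letting $Q_1\to\infty$ in (8) gives (9).

Conversely, $Q\Delta$ is the Laplace transform of a distribution supported in $y\ge0$. The right side of (8) is twice the value of this distribution on $\varphi$. By (9), the distribution vanishes on $(0,\ell)$, and its part at $y=0$ contains only odd derivatives of $\delta(y)$.

Therefore $\Delta$ is a polynomial in $Q^2$ plus $O(e^{-\ell'Q})$ for every $\ell'<\ell$. Since $\Delta=o(Q^2)$ for real $Q$, the polynomial is a constant, which we absorb in $C$. If $\ell=\infty$, there is no remainder. ∎

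Call $f$ *positive* if $f\ge0$ on $[m^2,\infty)$. Define

$$\ell_*=\sup\{\ell:\ T[f]\ge0\ \text{for all positive }f\in{\cal E}_\ell\}.\tag{10}$$

**Theorem 1.** Under (H), a completion of range $\ell$ exists if and only if $\ell\le\ell_*$. One always has $\ell_*>0$. If $\Pi_0$ has a nonphysical singularity, then $\ell_*<\infty$.

*Proof.* Necessity follows from (9) and $\mu\ge0$.

*Existence.* The class ${\cal E}={\cal E}_{\ell_*}$ is the union of the smaller classes, so $T\ge0$ on its positive elements.

Choose a function $h(k)\ge0$ of the form (6) with $h\ge1$ on $[-1,1]$. A multiple of the square of a function (6) with narrow $\varphi\ge0$ will do. For $f\in{\cal E}$ put

$$g(k^2)=\sum_{n\in\mathbb Z}h(k-n)\max_{|x-n|\le1}|F(x)| .$$

Then $g\in{\cal E}$ and $g\ge|f|$ for $s\ge0$. In the same way every continuous function of compact support has a majorant in ${\cal E}$.

M. Riesz's theorem [11] states that a positive linear functional extends, with positivity preserved, to any space of functions majorized by elements of the original space. We extend $T$ to the sum of ${\cal E}$ and $C_c[m^2,\infty)$. On the second space it is a measure $\mu\ge0$.

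It remains to check that no weight is lost at infinity. Let $\zeta_S\in C_c$ satisfy $0\le\zeta_S\le1$ and equal 1 for $s\le S$. Then $|f-\zeta_Sf|\le sg/S$, and $sg\in{\cal E}$. Hence

$$|T[f]-\mu[\zeta_Sf]|\le T[sg]/S\to0\qquad(S\to\infty).$$

Applied to $g$, this shows that $g$ is $\mu$-integrable. Applied to $f$, it then gives (9).

Finally, the weight $h(k-n)+h(k+n)$ shows that the region $|\sqrt s-n|\le1$ has measure $O(n\ln n)$. So (3) converges, and Lemma 1 applies.

*Finiteness.* If $\ell_*=\infty$, the same construction and Lemma 1 give $\Pi=\Pi_0$. Then $\Pi_0$ has no nonphysical singularity.

*Positivity of $\ell_*$.* Let $\|F\|=\int|F|dk$ and $k_1=\sqrt{s_1}$. Since $|\varphi|\le\|F\|/2\pi$, formula (6) gives

$$|F(k)|\le\frac\ell\pi e^{\ell k_1}\|F\|\quad\text{for complex }|k|\le k_1 .$$

Both the circle term of (5) and $\int_{-k_1}^{k_1}|F|dk$ are thus $O(\ell)\|F\|$. For positive $f$, the second term of (5) is at least $c_0\int_{|k|>k_1}F\,dk$. So $T[f]\ge(c_0-O(\ell))\|F\|$, which is nonnegative for small $\ell$. ∎

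The next lemma will give upper bounds on $\ell_*$.

**Lemma 2.** Let $F\not\equiv0$ be a real even entire function of exponential type $\sigma<\ell_*$, integrable on the real axis. If $f$ is positive, then $0<T[f]\le+\infty$.

*Proof.* Suppose $T[f]\le0$, and let $\mu$ be a completion of range $\ell_*$. Choose $g\in{\cal E}_{\ell_*-\sigma}$ with $g(0)=1$ and $0\le g\le1$ for $s\ge0$.

For $0<\epsilon\le1$ the weight $f(s)g(\epsilon s)$ lies in ${\cal E}_{\ell_*}$. Apply (9) to it and let $\epsilon\to0$. Dominated convergence for $T$ and Fatou's lemma for $\mu$ give $\mu[f]\le T[f]\le0$. So $f$ vanishes on the support of $\mu$.

Then $T[s^nfg]=0$ for every $n$. But in (5) the circle term is $O(s_1^n)$, while the second term exceeds a positive constant times $(2s_1)^n$. This is a contradiction. ∎

**Corollary.** Let $\mu_1$ be any finite positive measure on $[m^2,s_0]$. For every $\Lambda$ and every number of loops, some completion of positive range has the spectral measure $\mu_1$ on $[m^2,s_0]$.

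*Proof.* The function $\Pi_0-\int d\mu_1(s')/(s'-s)$ obeys (H). Apply Theorem 1 to it with a threshold above $s_0$, and add $\mu_1$ back. ∎

One may take for $\mu_1$ the measured $V$ or $A$ spectral function. The sum rules (37) of [1], which equate weighted integrals of the true and perturbative spectral functions over finite intervals, therefore do not follow from analyticity and the large $Q^2$ behaviour. They rest on the further assumption that $\Pi$ may be replaced by $\Pi_0$ on circles of finite radius. Their failure at $\Lambda_3^{conv}$ does not require a change of $\Lambda_3$.

## 4. THE NUMBER OF POWER CORRECTIONS THAT CAN BE CANCELLED

Require now, as in [5], that $d\mu=\rho_0ds$ for $s>s_0$, where $s_0>s_1$. Let $N(s_0)$ be the largest $N$ for which such a completion can obey $\Pi-\Pi_0=O(Q^{-2N-2})$. The model of [5] achieves $N=4$.

**Theorem 2.** If (H) holds and $\ell_*<\infty$, then

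$$\lim_{s_0\to\infty}\frac{N(s_0)}{\sqrt{s_0}}=\frac{\ell_*}2 .\tag{11}$$

*Proof.* Let $T_0$ denote (5) with the upper limit $s_0$. The Cauchy formula gives, for $|s|>s_0$,

$$\Pi-\Pi_0={\rm const}-\sum_{j\ge0}\frac1{s^{j+1}}\Big(\int_{m^2}^{s_0}s'^jd\mu-T_0[s'^j]\Big).$$

By Riesz's theorem, the first $N$ terms can be cancelled if and only if $T_0[P]\ge0$ for every polynomial $P$ of degree less than $N$ that is nonnegative on $[m^2,s_0]$. Put

$$k_0=\sqrt{s_0},\qquad s(x)=s_0\sin^2(x/k_0).$$

*Upper bound.* Let $\ell>\ell_*$. There is a positive $f\in{\cal E}_\ell$ with $T[f]<0$. Following Levitan's method of periodization [15], define

$$P(s(x))=\sum_nF(x+n\pi k_0)=\frac2{k_0}\sum_j\varphi(2j/k_0)\cos(2jx/k_0).$$

The second equality is Poisson's formula. It shows that $P$ is a polynomial in $s$ of degree less than $\ell k_0/2$.

For $0\le x\le\pi k_0/2$, every argument in the first sum has modulus at least $x\ge\sqrt{s(x)}$. So $P\ge0$ on $[m^2,s_0]$.

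By (7), the terms with $n\ne0$ are smaller than any power of $1/k_0$ on the whole contour of $T_0$. The term with $n=0$ tends to $f(s)$ and has a rapidly decreasing bound independent of $k_0$. Hence $T_0[P]\to T[f]<0$, and $N(s_0)<\ell k_0/2$ for large $s_0$.

*Lower bound.* Let $\ell<\ell_*$. Suppose that along a sequence $s_0\to\infty$ there are polynomials $P$ of degree $n\le\ell k_0/2$, nonnegative on $[m^2,s_0]$, with $T_0[P]<0$.

Put $\Phi(x)=\cos^2(x/k_0)P(s(x))$, and normalize the integral of $|\Phi|$ over the period $\pi k_0$ to 1. Bounding each Fourier coefficient gives

$$|\Phi(x)|\le\frac{2n+3}{\pi k_0}\exp\frac{(2n+2)|{\rm Im}\,x|}{k_0}.$$

A subsequence therefore converges locally uniformly to an even entire function $F$ of type at most $\ell$, with $\|F\|\le1$. Also $P\to f$ locally uniformly, and $f$ is positive.

Since $ds=2\sqrt s\cos(x/k_0)dx$, property (H) gives

$$\int_{s_1}^{s_0}P\rho_0\,ds\ge2c_0\int_{x(s_1)}^{\pi k_0/2}\Phi\,dx .$$

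If $F\equiv0$, the right side tends to $c_0$ and the circle term tends to zero. This contradicts $T_0[P]<0$. If $F\not\equiv0$, Fatou's lemma gives $T[f]\le0$, which contradicts Lemma 2. ∎

Thus, at a fixed onset scale, negative weights must appear beyond a certain order, whatever the numerical precision. To cancel $N\gg1$ terms, an onset scale $\sqrt{s_0}\simeq2N/\ell_*$ is necessary and sufficient.

## 5. EXACT SOLUTION FOR THE ONE-LOOP COUPLING

Take $\Pi_0=a=1/(\beta_0L)$. Up to a factor, this is also the leading renormalization group expression for the scalar gluonic correlator divided by $q^4$ [16].

For $m>0$, let $R$ be the smallest positive root of

$$\pi Y_0(mR)=J_0(mR)\ln(m^2/\Lambda^2).$$

It lies before the first zero of $J_0(mR)$, because $Y_0/J_0$ increases there from $-\infty$ to $+\infty$. For $m=0$ take the limiting value $R=2e^{-\gamma_E}/\Lambda$.

**Theorem 3.** For the one-loop coupling $\ell_*=2R$. This range is attained by

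$${\cal A}(Q^2)=\frac1{\beta_0}\left[\ln\frac{Q^2}{\Lambda^2}+2\,\frac{K_0(QR)}{I_0(QR)}\right]^{-1}.\tag{12}$$

In particular, for $m=0$,

$$\ell_*=4e^{-\gamma_E}/\Lambda\approx2.246/\Lambda .\tag{13}$$

The bracket in (12) is Migdal's meromorphic form of the logarithm [9]. The new points are the critical value of $R$ and the optimality of (12) among all functions (3).

*Proof.* The function $W(s)=L\,I_0(QR)+2K_0(QR)$ is entire in $s$. At $s=k^2$ it equals $J_0(kR)\ln(k^2/\Lambda^2)-\pi Y_0(kR)$, so $W(m^2)=0$.

Put $\chi=-W/I_0(QR)$ and

$$\psi(z)=K_0(Qz)-I_0(Qz)K_0(QR)/I_0(QR).$$

Then $-(z\psi')'=sz\psi$ and $\psi(R)=0$. As $z\to0$, we have $\psi=-\ln z+\chi/2+{\rm const}+o(1)$ with a real constant. Green's identity gives

$${\rm Im}\,\chi=2\,{\rm Im}\,s\int_0^R|\psi|^2z\,dz .$$

So $\chi$, and with it ${\cal A}=-1/(\beta_0\chi)$, maps the upper half-plane into itself.

On the real axis $\chi$ increases up to its first pole, which lies above $m^2$. Its first zero is therefore $m^2$, and ${\cal A}$ is real and regular for $s<m^2$. The Herglotz representation now gives (3). Since $K_0(QR)/I_0(QR)=O(e^{-2QR})$, the range is $2R$.

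For the opposite inequality take the positive weight $f=W^2/(s-m^2)$. Its $F$ has type $2R$ and decreases as $k^{-3}\ln^2k$. We have

$$\beta_0f\,\Pi_0=\frac{I_0(QR)\,W}{s-m^2}+\frac{2K_0(QR)\,W}{L\,(s-m^2)} .$$

The first term is entire and contributes nothing to (5). The second is analytic outside the contour of (5) and is $O(|s|^{-3/2})$. It contributes nothing either, by Cauchy's theorem. Thus $T[f]=0$, and Lemma 2 gives $\ell_*\le2R$. ∎

For comparison, the one-loop ansatz $1/L+e^{\nu(1-Q/\Lambda)}/(1-Q^2/\Lambda^2)$ of [7] has correct analytic properties for every $\nu>0$. So the finiteness of $\ell_*$ comes from positivity. Neither this ansatz nor any other can have a positive spectral function with $\nu>4e^{-\gamma_E}$.

## 6. THE DISCONTINUITY IN THREE LOOPS

We return to the polarization operator. Let $r(s)$ denote ${\rm Im}\,\Pi_0(s+i0)/\pi$ also on $[-\Lambda^2,0]$, where the parton term has no discontinuity.

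In one loop $\Pi_0=-L-\beta_0^{-1}\ln L$. Hence $r=4/9$ on the nonphysical cut and $0<r<4/9$ on the physical one.

**Lemma 3.** In three loops $\Pi_0$ is analytic outside $[-\Lambda^2,\infty)$, and

$$0<r<\tfrac49\quad(s>0),\qquad\quad 0.17<r<\tfrac49\quad(-\Lambda^2<s<0).\tag{14}$$

*Proof.* By conjugation it suffices to take $0\le{\rm Im}\,L\le\pi$. There we define $\pi r={\rm Im}\int d\;dL$, integrating from real $L>0$. On the two cuts this agrees with the definition above.

Write $u=1/a=X+iY=Ue^{i\theta}$ and $V=u^2+b_1u+b_2$. The roots of $V$ are $u_\pm=-0.889\pm i\omega$, with $\omega=1.919$. From (1),

$$\beta_0\,dL=\frac{u^2du}{V},\qquad \beta_0\,d\;dL=\frac{u^2+d_1u+d_2}{uV}\,du .$$

Put $\Theta=\arg V$ and $J=(2\omega)^{-1}\ln|(u-u_-)/(u-u_+)|$. Note that $J\ge0$ for $Y\ge0$. Partial fractions give

$$\beta_0\,{\rm Im}\,L=Y-\tfrac12b_1\Theta-(b_2-\tfrac12b_1^2)J=Y-0.889\,\Theta-2.891\,J,\tag{15}$$

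$$\pi\beta_0r=\gamma\theta-\eta\,(Y-\beta_0{\rm Im}\,L)+\varepsilon J,\tag{16}$$

where

$$\gamma=d_2/b_2=1.425,\qquad\eta=(\gamma-1)/b_1=0.239,\qquad\varepsilon=\eta b_2+d_1-\gamma b_1=0.175 .$$

A dot will denote the derivative with respect to $-{\rm Re}\,L$ at fixed ${\rm Im}\,L$. Then

$$\dot Y=\frac{\beta_0Y}{U^2}\Big(b_1+\frac{2b_2X}{U^2}\Big),\qquad\dot\theta=\frac{\beta_0\sin\theta}{U^3}Z_b,\qquad\pi\dot r=\frac{\sin\theta}{U^3}Z_d .\tag{17}$$

Here $Z_b=U^2+2b_1U\cos\theta+b_2(4\cos^2\theta-1)$, and $Z_d$ is the same expression with $d_1,d_2$.

*(a) The half-plane $Y\ge2.7$.* Here

$$b_1+2b_2X/U^2\ge b_1-b_2/Y>0,\qquad Z_d\ge\big(1-d_1^2/4d_2\big)U^2-d_2>0 .$$

A trajectory that enters this half-plane stays in it, and $r$ increases along it. By (15), $Y$ stays bounded. Since $\beta_0L=u+O(\ln U)$, we have $X\to-\infty$ as ${\rm Re}\,L\to-\infty$. Then $\theta\to\pi$, $\Theta\to2\pi$ and $J\to0$. Equations (15) and (16) give $r\to1/\beta_0=4/9$.

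*(b) The physical cut, ${\rm Im}\,L=\pi$.* At large $s$, (15) gives $Y\ge\pi\beta_0>2.7$. By (a), $r$ increases from 0 to $4/9$ as $s$ decreases from $\infty$ to 0.

*(c) The nonphysical cut, $L<0$.* Near $L=0$ we have $L\simeq u^3/(3\beta_0b_2)$. The trajectory leaves $u=0$ at $\theta=\pi/3$, with $r=\gamma/3\beta_0=0.211$. Since $Z_b>0$ for $0<\theta\le\pi/3$, it keeps $\theta\ge\pi/3$.

In the sector $\pi/3\le\theta\le\pi/2$, $Y$ increases and is bounded by (15). So $u$ and $L$ are bounded there, and the trajectory must reach the imaginary axis.

On that axis the right side of (15) vanishes at $Y=0$ and has the derivative $Y^2(Y^2-b_2)/|V|^2$. It therefore has a single positive zero. At $Y=2.7$ we find $\Theta=2.102$ and $J=0.360$, and the right side equals $-0.21$. The crossing thus occurs at $Y>2.7$, and from then on (a) applies.

Before the crossing, (15) gives $\eta Y\ge\varepsilon J$. Hence $\pi\beta_0r\le\gamma\pi/2<\pi$, which proves the upper bound.

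The value of $r$ can decrease only where $Z_d\le0$, which is possible only before the crossing. At such points, with $\vartheta=\theta-\pi/3$,

$$Y^2\le U^2\le d_2(1-4\cos^2\theta)\le2\sqrt3\,d_2\vartheta .$$

Then (16) gives

$$\pi\beta_0r\ge\frac{\pi\gamma}3+\gamma\vartheta-\eta\sqrt{2\sqrt3\,d_2\vartheta}\ \ge\ \frac{\pi\gamma}3-\frac{\sqrt3\,d_2\eta^2}{2\gamma}>1.26 .$$

So $r>0.17$ on the whole nonphysical cut.

*(d) Analyticity.* A trajectory with $0<{\rm Im}\,L<\pi$ cannot cross the positive $u$ axis or the curve found in (c). The region between these two curves does not contain $u_+$. In this region $L(u)$ is single valued and tends to 0 as $u\to0$. The trajectory therefore stays away from $u=0$, where alone $du/dL$ is unbounded. ∎

The singularities of $\Pi_0$ at $s=0$ and $s=-\Lambda^2$ are at most logarithmic. In one and in three loops we may thus shrink the contour in (5) and obtain

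$$T[f]=\int_0^\infty f\,(1+r)\,ds+\int_{-\Lambda^2}^0f\,r\,ds .\tag{18}$$

## 7. BOUNDS ON $\ell_*$ FOR THE POLARIZATION OPERATOR

In this section $m=0$ and $R=\ell/2$. We use two classical facts.

1. A positive $f\in{\cal E}_\ell$ can be written as $f=A^2+sB^2$, where $G_0(k)=A(k^2)$ and $G_1(k)=kB(k^2)$ are real entire functions of type at most $R$. This is Akhiezer's factorization $F=|G_0+iG_1|^2$ [15], applied to an even function.
2. An entire function $G_\nu$ of parity $(-1)^\nu$ and type at most $R$, with $\int_0^\infty G_\nu^2k\,dk<\infty$, has the form $\int_0^Rg(z)J_\nu(kz)z\,dz$. Moreover $\int_0^Rg^2z\,dz=\int_0^\infty G_\nu^2k\,dk$. This is the Paley–Wiener theorem for the Hankel transform [17], for $\nu=0,1$.

Apply the Cauchy–Schwarz inequality and $|J_\nu(kz)|\le I_\nu(|k|z)$. Along any ray in the $s$ plane this gives

$$\int_0^{\kappa^2}|G_\nu|^2\,d|s|\le H_\nu(\kappa R)\int_0^\infty G_\nu^2\,ds ,\tag{19}$$

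where, with $w=c^2/4$,

$$H_\nu(c)=c^2\!\int_0^1\!\!\int_0^1I_\nu^2(cxz)\,xz\,dx\,dz=\sum_{j\ge\nu}\binom{2j}{j-\nu}\frac{w^{j+1}}{((j+1)!)^2}.$$

**Lower bound in one and three loops.** Since $r\ge0$, we have $T[A^2]\ge0$. Then (18) and (19) give

$$T[f]\ge\Big(1-\tfrac49H_1(\Lambda R)\Big)\int_0^\infty sB^2ds .$$

The series gives $H_1(2.75)=0.894+0.751+0.333+0.094+0.019+\dots<2.1<9/4$. Hence $\ell_*\Lambda\ge5.5$.

**Upper bound in one and three loops.** Take $f=J_2^2(R\sqrt s)/s$. It has type $2R$, is negative for $s<0$, and $\int_0^\infty f\,ds=1/2$. If $r\ge r_-$ on the nonphysical cut, then

$$2T[f]\le\frac{13}9-r_-S(\Lambda R),\qquad S(c)=4\int_0^cI_2^2(x)\frac{dx}x\ge\frac{w^2}4+\frac{w^3}9+\frac{7w^4}{288}+\frac{w^5}{300}.$$

In one loop $r_-=4/9$ and $S(3)>3.34$. In three loops $r_-=0.17$ and $S(3.5)>8.56$. In both cases $T[f]<0$. Lemma 2 gives $\ell_*\Lambda\le6$ and $\ell_*\Lambda\le7$ respectively.

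**Lower bound in five loops.** Choose $s_1$ so that $u=6$ at $Q^2=s_1$. On a circle $Q^2=se^{i\phi}$ with $s\ge s_1$ and $\phi\ge0$, setting $b_0=1$,

$$\frac{d\ln U}{d\phi}=\beta_0\sum_{j=0}^4b_j\frac{\sin(j+1)\theta}{U^{j+1}},\qquad\frac{d\theta}{d\phi}=\beta_0\sum_{j=0}^4b_j\frac{\cos(j+1)\theta}{U^{j+1}} .$$

Consider the region $U\ge6$, $0\le\theta\le\pi/2$. In it $\sin2\theta\ge0$, and $\sin(j+1)\theta\ge-\frac54\sin\theta$ for $j=2,3,4$. The first sum is therefore at least $0.6\sin\theta/U$. The second sum is positive at $\theta=0$ and equals $-b_1/U^2+b_3/U^4<0$ at $\theta=\pi/2$.

So $u$ stays in this region. Consequently $|d|<0.28$ for $|s|\ge s_1$, and $|r|<0.28$ there by (2).

Put $\Psi(s)=\int_0^sf\,ds'$ and integrate the circle term of (5) by parts:

$$T[f]=\int_0^\infty f\,\big[1+r(\max(s,s_1))\big]ds-\frac1{2\pi i}\oint_{|s|=s_1}\Psi\,d\,\frac{ds}s .$$

By (19) and $H_1\le H_0$,

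$$T[f]\ge\big(0.72-0.28\,H_0(R\sqrt{s_1})\big)\int_0^\infty f\,ds .$$

Since $H_0(2.25)<2.52$, we get $\ell_*\ge4.5/\sqrt{s_1}$.

For $u\ge6$ one has $du/dL<3.52$. If $\alpha_s\le0.36$ at $Q^2=m_\tau^2$, then $u>8.72$ there, and so $\sqrt{s_1}<1.21$ GeV.

The results are collected in Table 1.

**Table 1.** The critical length at $m=0$.

| Function | Approximation | Result |
|---|---|---|
| Coupling | one loop | $\ell_*\Lambda=4e^{-\gamma_E}$ |
| Polarization operator | one loop | $5.5\le\ell_*\Lambda\le6$ |
| Polarization operator | three loops | $5.5\le\ell_*\Lambda\le7$, that is 1.75–2.24 fm at $\Lambda=618$ MeV |
| Polarization operator | five loops | $0.7\ {\rm fm}<\ell_*<\infty$, if $\alpha_s(m_\tau^2)\le0.36$ |

## 8. HADRONIC τ DECAY AND THE TWO VALUES OF $\Lambda_3$

We work in three loops, as in [1]. Put $t=s/m_\tau^2$ and $x=\Lambda^2/m_\tau^2<1$. For a polynomial weight, the integral over the circle $|s|=m_\tau^2$ equals

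$$M[P]=\int_0^1P(t)(1+r)\,dt+\int_{-x}^0P(t)\,r\,dt .\tag{20}$$

Apart from the small pion pole term, the prediction for the decay ratio is

$$R_{\tau,V+A}=6|V_{ud}|^2S_{EW}\,M[(1-t)^2(1+2t)] .$$

**Theorem 4.**

(a) If $\Lambda\le750$ MeV, there is a completion of positive range with threshold $4m_\pi^2$ whose moments $m_\tau^{-2}\int_0^{m_\tau^2}P\,d\mu$ equal $M[P]$ for all $P$ of degree at most three. In particular it reproduces the prediction for $R_\tau$ exactly.

(b) If $0.8\,m_\tau\le\Lambda<m_\tau$, no positive spectral function has these moments.

*Proof.* (a) Put $t_0=0.025>4m_\pi^2/m_\tau^2$ and $v=(t-t_0)/(1-t_0)$. Then (20) is an integral over $-\xi\le v\le1$, with $\xi<0.21$. By (14), its density is at least 1 for $v>0$ and lies between 0 and $13/9$ for $v<0$.

By the Markov–Lukács theorem [18], a polynomial of degree at most three that is nonnegative on $0\le v\le1$ equals $vA^2+(1-v)B^2$, with $A$ and $B$ linear. The second term is nonnegative on the whole range of integration.

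For the first term, expand $A$ in the polynomials $\sqrt2$ and $2(3v-2)$, which are orthonormal on $[0,1]$ with weight $v$. This gives

$$A(v)^2\le\big[2+4(3v-2)^2\big]\int_0^1v'A(v')^2dv' .$$

Therefore

$$\frac{M[vA^2]}{1-t_0}\ge\Big[1-\frac{13}9(9\xi^2+16\xi^3+9\xi^4)\Big]\int_0^1vA^2dv\ge0.18\int_0^1vA^2dv .$$

By Riesz's theorem, a positive measure on $t_0\le t\le1$ has the required moments. The Corollary continues it to a completion of positive range.

(b) For $x\ge0.64$, the bounds (14) give

$$M[t(2-3t)^2]\le\frac{13}{36}-0.17\Big(2x^2+4x^3+\frac94x^4\Big)<-0.02 .$$

The weight is nonnegative on $[0,1]$, so no positive measure has this moment. ∎

The value $\Lambda_3^{conv}$ falls under (a), and $\Lambda_3^{new}$ falls under (b).

At $\Lambda_3^{new}$, where $x>0.87$, the contradiction appears even for a weight with the same degree and the same double zero at $t=1$ as the weight of $R_\tau$:

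$$M[t(1-t)^2]\le\frac{13}{108}-0.17\Big(\frac{x^2}2+\frac{2x^3}3+\frac{x^4}4\Big)<-0.04 .\tag{21}$$

The parton value of this moment is $+1/12$. Condensates, with their logarithms neglected, add

$$-2\pi^2\big(\langle O_4\rangle/m_\tau^4+2\langle O_6\rangle/m_\tau^6+\langle O_8\rangle/m_\tau^8\big).$$

The values in [2] obey $|\langle O_4\rangle|\le0.003$ GeV⁴, $|\langle O_6\rangle|\le0.0018$ GeV⁶ and $|\langle O_8\rangle|\le0.001$ GeV⁸. They change (21) by less than 0.01. Thus the contour calculation that produces $\Lambda_3^{new}$ contradicts unitarity at that value.

There remains the prescription of [1], in which the cut is dropped at $\Lambda=1565$ MeV. It preserves positivity, but it changes $\Pi_0$ by

$$-\frac1{Q^2}\int_{-\Lambda^2}^0r\,ds+O(Q^{-4}),\qquad\int_{-\Lambda^2}^0r\,ds>0.17\Lambda^2>0.41\ {\rm GeV}^2 .$$

The operator product expansion for massless quarks has no such term. The nonphysical cut is therefore not small at large $\Lambda$. Its contribution to $R_\tau$ is small because the weight changes sign at $t=-1/2$.

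## 9. CONCLUSION

The results are as follows.

1) For any number of loops, any $\Lambda_3$ and any threshold, the nonphysical cut can be removed with a positive spectral function and with no power corrections. The best possible exponential rate is the finite length $\ell_*$ defined by (10).

2) If the spectral function is perturbative above $s_0$, the largest number of power corrections that can be cancelled is asymptotically $\ell_*\sqrt{s_0}/2$.

3) For the one-loop coupling, (12) is optimal and $\ell_*=4e^{-\gamma_E}/\Lambda_3$ at zero threshold. For the polarization operator, $\ell_*$ is bounded as in Table 1.

4) Analyticity and $R_\tau$ do not require a large $\Lambda_3$. The three-loop moments of degree at most three are compatible with causality and unitarity at $\Lambda_3^{conv}$, and incompatible with them at $\Lambda_3^{new}$.

These statements concern the renormalization group function of a given order and scheme. A completion is not claimed to be the true QCD correlator. The ranges in the Corollary and in Theorem 4(a) are shown to be positive, but may be much smaller than $\ell_*$.

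## REFERENCES

[1] B.V. Geshkenbein, *Hadronic τ decay, the renormalization group, analiticity of the polarization operators and QCD parameters*, arXiv preprint (June 2002).

[2] B.V. Geshkenbein, B.L. Ioffe, K.N. Zyablyuk, hep-ph/0104048.

[3] D.V. Shirkov, I.L. Solovtsov, hep-ph/9704333.

[4] I.A. Zemlyakov, I.L. Chuev, A.V. Kotikov, arXiv:2608.05894.

[5] C. Ayala, C. Contreras, G. Cvetič, arXiv:1203.6897.

[6] C. Ayala, G. Cvetič, R. Kögerler, I. Kondrashuk, arXiv:1703.01321; C. Ayala, G. Cvetič, arXiv:2605.06996.

[7] G. Cvetič, C. Valenzuela, arXiv:0710.4530.

[8] P.A. Rączka, Nucl. Phys. Proc. Suppl. 164 (2007) 211; C. Contreras, G. Cvetič, R. Kögerler, P. Kröger, O. Orellana, arXiv:1405.5815.

[9] A.A. Migdal, Ann. Phys. 109 (1977) 365; arXiv:1109.1623.

[10] M.G. Krein, Dokl. Akad. Nauk SSSR 26 (1940) 17.

[11] N.I. Akhiezer, *The Classical Moment Problem*, Oliver and Boyd, 1965.

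[12] B. Simon, Ann. Math. 150 (1999) 1029.

[13] M. Benmerrouche, G. Orlandini, T.G. Steele, Phys. Lett. B356 (1995) 573; R. Abbott, S. Fields, W.I. Jay, P. Oare, M. Saccardi, arXiv:2605.20509.

[14] P.A. Baikov, K.G. Chetyrkin, J.H. Kühn, Phys. Rev. Lett. 101 (2008) 012002; 118 (2017) 082002.

[15] R.P. Boas, *Entire Functions*, Academic Press, 1954; N.I. Akhiezer, *Theory of Approximation*, Ungar, 1956.

[16] A.A. Pivovarov, hep-ph/0104213.

[17] J.L. Griffith, J. Proc. Roy. Soc. New South Wales 89 (1955) 109.

[18] G. Szegő, *Orthogonal Polynomials*, American Mathematical Society, 1939, §1.21.
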